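\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\begin{center}#1\end{center}}
\newcommand{\T}{{\mathrm T}}
\begin{document}
\title{Uniqueness of the Maxwell field in a discrete approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Suppose that a field obeys a wave equation, keeps no permanent record of the past of its source, and is an average of finite discrete fields, each carrying the flux of the source along light rays. We prove that it must be the Li\'enard-Wiechert field. Its anti-symmetry, the vector nature and conservation of its source, and the four dimensions of spacetime are all derived.
\end{abstract}

Why is the field of a charge an anti-symmetric tensor? De Souza \cite{dS1,dS2} proposed an answer based on {\it extended causality}. The observed field is an average of finite discrete fields, each confined to a lightcone generator and determined by the state of its source at emission. Taking a massless vector potential in four dimensions, he argued that causality and Lorentz covariance then force anti-symmetry and charge conservation. He attributed singularities and gauge freedom to the averaging and to the resulting loss of field-source coherence.

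That argument is not a proof. It rests on a constraint $a\cdot f=0$ between the acceleration $a$ and the generator $f$. For an accelerated charge this cannot hold in all directions, and it has to be dropped in the average \cite{dS2}. Moreover $f^\mu a^\nu+f^\nu a^\mu$ is just as covariant as $f^\mu a^\nu-f^\nu a^\mu$.

Here we prove a stronger statement, for a precise version of these ideas. We keep extended causality, the finiteness of the discrete fields, their common source and a weak form of coherence. We replace the wave equation on a generator used in \cite{dS1} by a flux law for each discrete field and the ordinary wave equation for their average. We leave free the dimension, the mass, the tensor type of the source and the directions of emission. We assume no potential, and no Lorentz covariance of the rule that assigns fields to sources. Only Maxwell's theory in four dimensions survives, and its field is obtained exactly, Coulomb term included.

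The solution itself is old. Page \cite{Page} described the field of a moving charge by lines of force whose elements travel at the speed of light (see also \cite{Bateman}), and the equation for their direction is found in \cite{Aru,Ruh}. Dirac \cite{Dirac} used fields supported on the sheet swept by a line, and Mansfield \cite{Mans} obtained the retarded field as a thermal average over such sheets. Kosyakov \cite{Kos} noted that the retarded Maxwell field is a single exterior product in four dimensions but not in higher even ones. All these works start from an electric flux or an anti-symmetric tensor. Weinberg \cite{Wein} derived charge conservation and Maxwell's equations from Lorentz invariance, with zero mass and unit helicity as input. What is new here, to our knowledge, is the converse of Page's construction: no other coherent field can be built in this way.

\head{Causality: fibres and sheets}

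\noindent Spacetime has dimension $d=p+2\ge3$ and metric $\eta={\rm diag}(1,\dots,1,-1)$. A {\it source} is a smooth timelike worldline $z(\tau)$, with $\tau$ its proper time, together with a smooth internal variable $\lambda(\tau)$ in a connected manifold (a point, if there is no internal structure). Its {\it state} is $s=(V,\lambda)$, where $V=dz/d\tau$. We admit all histories whose state is constant at early times and at late times. A source of constant state is called {\it uniform}. The source density is
\begin{equation}
J(x)=\int d\tau\; j(s(\tau))\,\delta^d(x-z(\tau)),
\end{equation}
where $j(s)$ is smooth and has finitely many real components, not all zero at any state. It may be a scalar charge, a current $q(\lambda)V^\nu$, a tensor, or anything else. We suppress its index, which the fields also carry, and read the equations component by component.

We use standard retarded coordinates \cite{PPV}. Let $e_i(\tau)$ be a Fermi-Walker orthonormal frame of the rest space,
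\begin{equation}\label{FW}
\frac{dV}{d\tau}=a=a^ie_i,\qquad \frac{de_i}{d\tau}=a_iV .
\end{equation}
Every event off the worldline is uniquely of the form
\begin{equation}\label{coord}
x=z(\tau)+rf,\qquad f=V+n,\qquad r>0,
\end{equation}
with $n=n^ie_i$ on the unit sphere $S^p$. For a vector $h$ in the rest space we put $h_\T=h-(h\cdot n)n$, and we write $\alpha=a\cdot n$. A dot denotes $\partial_\tau$ acting on scalars and on frame components. The gradient and Laplacian of $S^p$ are $\nabla$ and $\Delta$. For $h,h'$ independent of $n$ and any function $g$,
\begin{equation}\label{sph}
\begin{gathered}
\nabla(h\cdot n)=h_\T,\qquad \Delta(h\cdot n)=-p\,h\cdot n,\qquad n\cdot\Delta(gn)=(\Delta-p)g,\\
\Delta[(h\cdot n)(h'\cdot n)]=2h\cdot h'-2(p+1)(h\cdot n)(h'\cdot n).
\end{gathered}
\end{equation}
The kernel of $\Delta$ consists of the constants, and that of $\Delta+p$ of the linear functions of $n$.

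From (\ref{FW}) and (\ref{coord}), $dx=(V+r\alpha f)d\tau+f\,dr+r(e_i\,dn^i+a_\T d\tau)$. The line element is therefore
$$-(1+2r\alpha)d\tau^2-2\,d\tau\,dr+r^2|e_i\,dn^i+a_\T d\tau|^2,$$
and the volume element is $r^pd\tau\,dr\,d\Omega$. Put $D=\partial_\tau-a_\T\cdot\nabla$. The inverse metric is $(1+2r\alpha)\partial_r\otimes\partial_r-D\otimes\partial_r-\partial_r\otimes D$ plus $r^{-2}$ times that of the sphere. The vector fields $D$ and $\partial_r$ have divergences $p\alpha$ and $p/r$. Hence
\begin{equation}\label{box}
\Box=(1+2r\alpha)\partial_r^2+\Big[\frac pr+(p+2)\alpha\Big]\partial_r-\Big(2\partial_r+\frac pr\Big)D+\frac{\Delta}{r^2},
\end{equation}
and for $g=g(\tau,n)$,
\begin{equation}\label{boxk}
\Box(r^\kappa g)=r^{\kappa-2}[\Delta+\kappa(\kappa+p-1)]g-(2\kappa+p)\,r^{\kappa-1}(D-\kappa\alpha)g .
\end{equation}

Extended causality confines a signal emitted at $z(\tau)$ to one generator, or {\it fibre}, of the lightcone. Successive signals, emitted in smoothly varying directions $n(\tau)$, sweep a {\it sheet} $\Sigma$ given by $X(\tau,r)=z(\tau)+rf(\tau)$, $r\ge0$. Its tangent vectors are
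\begin{equation}\label{tan}
\partial_rX=f,\qquad \partial_\tau X=V+r(\alpha f+a_\T+u),\qquad u=\dot n^ie_i .
\end{equation}
The sheet is timelike, because $f^2=0$ and $f\cdot\partial_\tau X=-1$. The fibres of fixed direction used in \cite{dS1} correspond to one choice of $u$; we leave $u$ arbitrary. A {\it discrete field} is a distribution
\begin{equation}
Y^\mu_\Sigma(x)=\int d\tau\int_0^\infty dr\;y^\mu(\tau,r)\,\delta^d(x-X(\tau,r)),
\end{equation}
whose amplitude $y^\mu$ is smooth for $r\ge0$, the point of emission included. When $j$ is a vector, this is a second-rank tensor of no assumed symmetry.

The continuous field is an average over a smooth family of discrete fields labelled by $\xi\in S^p$. We require exactly one sheet through each event, in the sense that $\xi\mapsto n(\tau,\xi)$ is a diffeomorphism for every $\tau$. Let $\sigma$ be the area of $S^p$ and $w(\xi)$ any smooth weight of mean one. Changing variables from $\xi$ to $n$ gives
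\begin{equation}\label{av}
Y^\mu:=\frac1\sigma\int d\Omega_\xi\;w(\xi)\,Y^\mu_{\Sigma(\xi)}=\frac{Z^\mu}{\sigma r^p},\qquad Z^\mu=\rho\,y^\mu .
\end{equation}
Here $y$ is taken on the sheet through $x$, and $\rho(\tau,n)\,d\Omega_n=w\,d\Omega_\xi$. Thus $\rho$ has mean one and, with $u$ regarded as a vector field on the sphere,
\begin{equation}\label{cont}
\dot\rho+\nabla\cdot(\rho u)=0 .
\end{equation}

\head{Field equations and coherence}

\noindent A single discrete field cannot obey the ordinary wave equation. To see this, let $g$ vanish on $\Sigma$ with non-zero gradient, which is then spacelike. Let $\psi$ be a test function supported near a point of $\Sigma$ with $r>0$. On $\Sigma$ we have $(\Box-M^2)(\psi g^2)=2\psi(\partial g)^2$, so $(\Box-M^2)Y_\Sigma=0$ would force $y=0$. A discrete field can, however, carry flux. Our equations are therefore
\begin{align}
\partial_\mu Y^\mu_\Sigma&=J\quad\mbox{for every sheet of the family},\label{flux}\\
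(\Box-M^2)Y^\mu&=0\quad\mbox{for } r>0,\label{wave}
\end{align}
with $M$ a constant. As in \cite{dS1}, all the discrete fields have the same source.

Equation (\ref{flux}) is easily reduced. Testing it on $\psi g$ gives $y\cdot\partial g=0$, so $y$ is tangent to the sheet. An integration by parts in $\tau$ and $r$ then shows that (\ref{flux}) is equivalent to
\begin{equation}\label{PQ}
y=P\,\partial_\tau X+Qf,\qquad \partial_\tau P+\partial_rQ=0,\qquad Q|_{r=0}=j,
\end{equation}
where $\partial_\tau$ is taken along the sheet.

A {\it theory} assigns to every source a family obeying (\ref{flux}) and (\ref{wave}). For a given source, let $Y_-$ and $Y_+$ be the fields of the uniform sources that coincide with it at early and at late times. We call the theory {\it coherent} if
\begin{itemize}
\item[(a)] translating a uniform source translates its field, which is therefore static in its rest frame;
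\item[(b)] $Y=Y_-$ at all sufficiently early retarded times;
\item[(c)] $r^p(Y-Y_+)\to0$ as $\tau\to+\infty$, uniformly in $n$ and in $0<r\le1$.
\end{itemize}
If the field is fixed by the motion of its source at the instant of emission, as in \cite{dS1}, all three conditions hold. They ask for much less, since they allow any dependence on the past that eventually fades.

\head{The direction of emission}

\noindent We first take a single source and make no use of coherence. Write $Z=UV+S$ with $S$ in the rest space. By (\ref{tan}) and (\ref{PQ}),
\begin{equation}\label{US}
U=\rho\,[(1+r\alpha)P+Q],\qquad S=\rho\,[Qn+rP(a+u)] .
\end{equation}
Expand $Z=Z_0+rZ_1+r^2Z_2+O(r^3)$, and likewise $U,S,P,Q$. Inserting this in (\ref{wave}) and using (\ref{boxk}), we get
\begin{align}
(\Delta+p)Z_0&=0,\label{o0}\\
\Delta Z_1&=-p\,(D+p\alpha)Z_0,\label{o1}\\
(\Delta+2-p)Z_2&=(2-p)\,[D+(p-1)\alpha]Z_1+M^2Z_0 .\label{o2}
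\end{align}
These hold for Cartesian components. In the frame (\ref{FW}), $DZ$ has time component $DU+a\cdot S$ and spatial components $DS^i+Ua^i$.

Fix $\tau$ and a component with $j\ne0$. Since $S_0=\rho jn$, equation (\ref{o0}) says that $\rho n=Ln$ for some matrix $L$. Every direction is then an eigenvector of $L$, so $\rho$ does not depend on $n$. Hence $\rho=1$ at all times, and (\ref{cont}) gives $\nabla\cdot u=0$. The time component of (\ref{o0}) gives, for every component of $j$,
\begin{equation}\label{Z0}
Z_0=jn+\beta V,\qquad P_0=\beta-j,\qquad \beta=b\cdot n,
\end{equation}
with some vector $b(\tau)$ in the rest space.

The spatial part of (\ref{o1}) now reads
$$\Delta S_1=-p\,\big\{\dot jn+\beta a+j\,[(p+1)\alpha n-a]\big\}.$$
By (\ref{sph}) its general solution is $S_1=(\dot j+\frac p2j\alpha)n+(\beta-j)a+h$, with $h$ independent of $n$. But (\ref{US}) requires $S_1=Q_1n+(\beta-j)(a+u)$. Comparing transverse parts, we find
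\begin{equation}\label{uh}
(\beta-j)\,u=h_\T .
\end{equation}
Because $\nabla\cdot u=0$, the divergence of (\ref{uh}) is $b\cdot u=-p\,h\cdot n$. Multiplying this by $\beta-j$ and using (\ref{uh}) again,
$$b\cdot h+(p-1)\beta\,h\cdot n-pj\,h\cdot n=0 .$$
The part odd in $n$ gives $jh=0$. So $h=0$ for a component with $j\ne0$, and for that component $\beta-j$ is non-zero on a dense subset of the sphere. Therefore
\begin{equation}\label{u0}
u=0,\qquad\mbox{that is,}\qquad \frac{df}{d\tau}=a+(a\cdot f)V .
\end{equation}
{\it The emission is isotropic in the rest frame, and its directions are Fermi-Walker transported.} This holds in any dimension and for any type of source. It takes the place of the constraint $a\cdot f=0$, and it preserves $f\cdot V=-1$ in every direction.

From now on $n^i$ is constant on each sheet, and (\ref{uh}) gives $h=0$ for all components. Equation (\ref{PQ}) gives $Q_1=-\dot P_0$ and $2Q_2=-\dot P_1$. The normal part of $S_1$ and the first of these relations yield
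\begin{equation}\label{bdot}
Q_1=\dot j+\frac p2\,j\alpha,\qquad \dot b^i=-\frac p2\,ja^i .
\end{equation}
The time component of (\ref{o1}) is
$$\Delta U_1=-p\,[\dot\beta+j\alpha+(p+1)\alpha\beta-a\cdot b],$$
so $U_1-\dot\beta-j\alpha-\frac p2\alpha\beta$ is independent of $n$. With $U_1=P_1+\alpha P_0+Q_1$ and (\ref{bdot}) this becomes
\begin{equation}\label{P1}
P_1=\epsilon\,\alpha(\beta-2j)+\gamma,\qquad \epsilon=\frac{p-2}2,
\end{equation}
for some function $\gamma(\tau)$.

\head{Dimension and mass}

\noindent Take the component of (\ref{o2}) along $n$, with $S_1=Q_1n+P_0a$ and $S_2=Q_2n+P_1a$. Using $DP_0=-Q_1-a_\T\cdot b$ and $U_1=P_1+\alpha P_0+Q_1$, and cancelling $(2-p)\alpha P_1$ from both sides, we obtain
\begin{equation}\label{normal}
\begin{split}
&(\Delta+2-2p)Q_2+\alpha\Delta P_1\\
&\qquad=-2\epsilon\,\big[DQ_1+(p-1)\alpha Q_1+(\dot\alpha+p\alpha^2)P_0-\alpha\,a_\T\cdot b\big]+M^2j .
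\end{split}
\end{equation}
We keep the terms odd in $n$. By (\ref{P1}), the odd part of $Q_2=-\dot P_1/2$ is $\epsilon(\dot j\alpha+j\dot\alpha)$. The left side therefore contributes
$$\epsilon(2-3p)(\dot j\alpha+j\dot\alpha)+2\epsilon\alpha\,[a\cdot b-(p+1)\alpha\beta].$$
By (\ref{Z0}) and (\ref{bdot}), the right side contributes
$$\epsilon(2-3p)\,\dot j\alpha+\epsilon(2-p)\,j\dot\alpha+2\epsilon\alpha\,[a\cdot b-(p+1)\alpha\beta].$$
They agree only if
\begin{equation}
p\,(p-2)\,j\,\dot a^i=0 .
\end{equation}
For $p\ne2$ the $a^i$ are thus constant, and they vanish at early times. {\it Unless $d=4$, equations (\ref{flux}) and (\ref{wave}) have no solution for any admitted source that ever accelerates.}

We now set $p=2$ and consider a coherent theory. Then $P_1=\gamma$ and $Q_2=-\dot\gamma/2$, so (\ref{normal}) reduces to $\dot\gamma=M^2j$. For a uniform source $P=-Z\cdot f$ is static, by (a). Hence $M=0$, and $\gamma$ is constant along every source.

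\head{Coherence and the nature of the source}

\noindent The second equation of (\ref{bdot}) says that $b$ accumulates a record of the past accelerations. As an equation for a spacetime vector it reads
\begin{equation}\label{db}
db=(b\cdot dV)\,V-j\,dV .
\end{equation}
This is a law of transport along paths in the space of states, independent of their parameterization. Its homogeneous part is the Thomas precession.

Let $b(s)$ be the value of $b$ for a uniform source in the state $s$, which is well defined by (a). Consider any source, with initial state $s_-$ and final state $s_+$. At early times $b=b(s_-)$, by (b). At late times $b$ is constant, so (c) and (\ref{Z0}) give $b=b(s_+)$.

Every smooth path of states, reparameterized to be constant near its ends, is the history of some source. Transport along {\it any} path therefore carries $b(s_-)$ to $b(s_+)$. Transport along the radial segments of a chart shows that $b(s)$ is smooth. It follows that $b(s)$ satisfies (\ref{db}) as an identity between 1-forms on the space of states, and that $b(\tau)=b(s(\tau))$ for every source.

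Define $c=-b-jV$, so that $j=c\cdot V$. Equation (\ref{db}) becomes $dc=V\theta$, with $\theta=-b\cdot dV-dj$. Its exterior derivative is
$$dV\wedge\theta+V\,d\theta=0 .$$
Since $dV$ is orthogonal to $V$, the two terms vanish separately. The components of $dV$ include three independent 1-forms, so $dV\wedge\theta=0$ forces $\theta=0$. The space of states is connected, and therefore
\begin{equation}\label{lin}
j=c_\nu V^\nu,\qquad \beta=-c\cdot n,\qquad c\ \mbox{constant}.
\end{equation}
{\it The source is linear in the velocity and independent of the internal state.} A constant scalar charge is excluded, and so is $j=V^{\nu_1}\cdots V^{\nu_m}$ with $m\ge2$, since neither is linear in $V$ on the hyperboloid $V^2=-1$. For $j^\nu=q(\lambda)V^\nu$, equation (\ref{lin}) says that no change of internal state can alter $q$. This is charge conservation, and it has been reached without using anti-symmetry.

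\head{Anti-symmetric discrete fields}

\noindent One coherent solution with the source (\ref{lin}) is the one known from \cite{Page,Aru}. On the sheets (\ref{u0}) take $P=-c\cdot f$ and $Q=c\cdot\partial_\tau X$. These obey (\ref{PQ}) because $f=\partial_rX$. Their average is $Y^\mu=F^{\mu\nu}c_\nu$, where
\begin{equation}\label{F}
F^{\mu\nu}=\frac{f^\mu W^\nu-W^\mu f^\nu}{4\pi r^2},\qquad W=V+ra_\T .
\end{equation}
From $\partial^\mu\tau=-f^\mu$, $\partial^\mu r=n^\mu+r\alpha f^\mu$ and $a+\alpha V=a_\T+\alpha f$ one finds
\begin{equation}\label{A}
F^{\mu\nu}=\partial^\nu A^\mu-\partial^\mu A^\nu,\qquad A^\mu=\frac{V^\mu}{4\pi r}.
\end{equation}
This is the Li\'enard-Wiechert field of a unit charge. By (\ref{boxk}) with $\kappa=-1$, we have $\Box A=0$ for $r>0$, so (\ref{wave}) holds. Conditions (a)--(c) hold because (\ref{F}) involves only $x-z$, $V$ and $a$ at the retarded time.

We now show that there is no other. By (\ref{Z0}), (\ref{bdot}), (\ref{P1}) and (\ref{lin}), any coherent $Y$ has the same $Z_0$ as this solution, and the same $Z_1$ up to a term $\gamma V$. Hence
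\begin{equation}\label{R}
Y^\mu-F^{\mu\nu}c_\nu=\gamma\,\frac{V^\mu}{4\pi r}+R^\mu,
\end{equation}
where $R$ is locally bounded. As $\gamma$ is constant, $\Box R=0$ for $r>0$.

The equation $\Box R=0$ holds across the worldline too. Multiply a test function by a cutoff $\chi(r/\ell)$ that vanishes for $r<\ell$ and equals one for $r>2\ell$. By (\ref{box}), its d'Alembertian changes by $O(\ell^{-2})$ on a set of volume $O(\ell^3)$. The integral of this change against $R$ vanishes as $\ell\to0$.

Let $\gamma_-$ and $R_-$ belong to the initial uniform source $z_-$. By (b), $\gamma=\gamma_-$, and $R-R_-$ vanishes in a half-space $t<t_0$. A distribution with such support is the convolution of its d'Alembertian with the retarded Green's function, so $R=R_-$ everywhere. Thus $\gamma$ and $R$ are the same for all sources that begin as $z_-$.

Fix an event $x$ not on $z_-$. Choose any future null vector $k$, any four-velocity $V$ and any $a$ orthogonal to $V$. The event $x-k$ lies in the timelike future of all sufficiently early points of $z_-$. So some source begins as $z_-$ and passes through $x-k$ with velocity $V$ and acceleration $a$. For this source the left side of (\ref{R}) at $x$ is tangent to the sheet through $x$. It lies in the plane spanned by $k$ and $V+ra_\T$, where $r=-k\cdot V$.

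The right side of (\ref{R}) does not depend on $a$, and the planes for two different values of $a_\T$ meet only along $k$. Therefore
$$\gamma\,\frac{V}{4\pi r}+R(x)\quad\mbox{is a multiple of } k .$$
Replacing $k$ by $2k$ doubles $r$, and subtraction shows that $\gamma V$ is a multiple of $k$. Hence $\gamma=0$. Then $R(x)$ is a multiple of every future null vector, so $R=0$. The amplitudes $y$ are recovered from $Y$ by (\ref{av}). This completes the proof of our main result:

\medskip
{\it For $d\ge3$, a coherent theory exists if and only if $d=4$, $M=0$ and $j=c_\nu V^\nu$ with $c$ constant. It is then unique up to a relabelling of the sheets. Its sheets are those of (\ref{u0}), uniformly weighted, and its continuous field is $F^{\mu\nu}c_\nu$. In particular, for a current $j^\nu=qV^\nu$ the charge $q$ is constant, every discrete field has the anti-symmetric amplitude}
\begin{equation}\label{final}
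y^{\mu\nu}=q\,(f^\mu V^\nu-V^\mu f^\nu)+q\,r\,(f^\mu a_\T^\nu-a_\T^\mu f^\nu),
\end{equation}
{\it and the average is the retarded solution of both sets of Maxwell's equations.}

\head{Continuous fields and the loss of coherence}

\noindent Up to sign, the coefficient of $r$ in (\ref{final}) is the discrete field of \cite{dS1} in the directions where $a\cdot f=0$. Equation (\ref{final}) extends it to all directions and supplies the Coulomb term. The amplitude is finite at the source. The whole singularity of (\ref{F}) is the Jacobian $1/4\pi r^2$ in (\ref{av}), which arises because all the sheets meet on the worldline. This makes exact the origin of the singularity proposed in \cite{dS1}.

The link between coherence and gauge freedom also becomes exact, by an elementary argument. Suppose that potentials $\mathcal A^\mu$ obey $\Box\mathcal A^\mu=-J^\mu$ and conditions (a)--(c). Then $H=\mathcal A-qA$ solves the homogeneous wave equation. For a uniform source $H$ is a static, hence harmonic, function $H_s$ of the position relative to the source. For any other source it equals that of the initial uniform source, by the half-space argument above.

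Take a source that returns to its initial state displaced by an arbitrary $\vec v$. Condition (c) gives $H_s(\vec x+\vec v)=H_s(\vec x)$ for $|\vec x|\le1$, so $H_s$ is constant. A source that joins two states shows that the constant is the same for both. A coherent potential is thus $qA$ plus a constant vector, and it satisfies the Lorenz condition. Without coherence, the gradient of any solution of the wave equation may be added to it.

None of the three main hypotheses can be omitted. First, let (\ref{flux}) be imposed only on the average. Then $q(\zeta\,\partial^\nu A^\mu-\partial^\mu A^\nu)$ is a coherent and Lorentz covariant solution for every real $\zeta$, and it is anti-symmetric only for $\zeta=1$. Anti-symmetry therefore does come from the discrete level.

Second, let (\ref{wave}) be dropped. Then $y=jf$ on the sheets (\ref{u0}) is a coherent solution for every $j$ and every $d$.

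Third, let (c) be dropped, with $d=4$ and $M=0$. For any $j$, solve $\dot b^i=-ja^i$ with $b=0$ at early times, and on the sheets (\ref{u0}) put
\begin{equation}
P=\beta-j,\qquad Q=j+r(\dot j+j\alpha).
\end{equation}
This satisfies (\ref{PQ}), (a) and (b). Here $Z=Z_0+rZ_1$ exactly, and (\ref{o0}) and (\ref{o1}) hold by the computations above, with $\gamma=0$. The only other term in $\Box Y$ carries the factor $2\kappa+p$ of (\ref{boxk}) with $\kappa=-1$, so it vanishes. Every type of source thus has discrete fields if it may be left with a permanent term $(b\cdot n)V/4\pi r^2$ that records its past. Only a source of the form (\ref{lin}) can avoid such a record for all motions.

Within the class defined here, then, extended causality and coherence select Maxwell's theory and the dimension in which it lives. The proof covers linear fields in flat spacetime, with amplitudes smooth at emission and one sheet through each event. It does not cover statistical ensembles of sheets such as those of \cite{Mans}, nor Yang-Mills or gravitational fields, which carry their own charge. Whether a gauge-covariant form of (\ref{flux}) selects the Yang-Mills field in the same way remains open.

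\end{document}
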